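\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, citecolor=black, linkcolor=blue, urlcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vf}{\varphi}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[A short proof of the matrix weighted square function estimate]
{A short proof of the mixed $A_2$-$A_\infty$ estimate for the non-homogeneous
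square function with matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Treil's two weight
$A_2$-$A_\infty$ estimate for the square function with $d\times d$ matrix
weights on an arbitrary atomic filtration. The proof gives the explicit
constant $23d$.
\end{abstract}

\maketitle

\section*{Notation}

\begin{description}
\item[$|\cdot|$] measure of a set, Euclidean norm of a vector in $\F^d$
($\F=\R$ or $\C$), or operator norm of a matrix;
\item[$\|\cdot\|$] norm in a function space;
\item[$\la f\ra_I$] the average $|I|^{-1}\int_I f$;
\item[$\rk I$, $\hat I$] the generation and the parent of an atom $I$;
\item[$\Delta_I f$] the function equal to $\la f\ra_R-\la f\ra_I$ on each child
$R$ of $I$, and to $0$ outside $I$.
\end{description}

\section{Introduction and main results}

Hyt\"onen, Petermichl and Volberg \cite{HPV} proved the sharp
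$A_2$-$A_\infty$ bound for the dyadic square function with a matrix weight.
They used the weak type inequality for the square function to pass to a sparse
operator, which had been estimated in \cite{NPTV} by the reverse H\"older
inequality. Treil \cite{T} extended the bound to two weights and to arbitrary
atomic filtrations. His proof also starts from the weak type inequality. It
produces two sparse square functions, reduces one to the other, and estimates
the remaining one by duality and the Senichkin--Vinogradov test. More recently,
Chen, Jiao, Quan and Wu \cite{CJQW} obtained one weight $L^p$ bounds for general
filtrations, in terms of the $A_p$ characteristic alone. They combine the weak
type inequality, sparse domination and a matrix weighted maximal theorem.

This note proves Treil's theorem using only convexity and the inequalities of
Chebyshev and Cauchy--Schwarz. The main point is the choice of a quantity to
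carry through an induction. It is a supremum, over constant matrices, of
\emph{scalar} quotients, see \eqref{e:gamma}. One application of
Cauchy--Schwarz to it (Lemma \ref{l:gain}) replaces the whole estimate of the
sparse operator. The weak type inequality for the square function is not needed
either: we stop only on averages, and a telescoping sum does the rest.

Several ingredients have earlier sources. The stopping step (Lemma
\ref{l:stop}) is a reduced version of the one in \cite{HPV,T}, and the jump at
a stopping atom is split as in \cite{T}. The estimate \eqref{e:Burk} is
Burkholder's \cite[Lemma 2.1]{B}; we include a proof. The quotient in
\eqref{e:gamma} is modeled on the Bellman function for the weighted Carleson
embedding theorem of Nazarov, Treil and Volberg \cite{NTV}. A matrix version of
that function was used by Culiuc and Treil \cite{CT}, who also wrote
$(W^{-1}x,x)$ as a supremum of scalar quotients. In our quotient the norm is
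inside the integral, and the denominator need not be a quadratic form. This
lets us put the maximal function from the $A_\infty$ condition directly in the
denominator. The use of that maximal function to control stopping atoms is
standard, see \cite{HP}.

\subsection{Setup}

\subsubsection{Atomic filtered spaces}
Let $\cX$ be a $\sigma$-finite measure space. For $n\in\Z$ let $\cD_n$ be a
countable partition of $\cX$ into sets of finite measure, called \emph{atoms},
and assume that $\cD_{n+1}$ refines $\cD_n$. Nothing is assumed about the
number or the sizes of the children of an atom. Atoms of measure zero are
discarded, and $\cD$ is the collection of all the others.

A set may occur in several generations, and its occurrences count as different
atoms. Thus for atoms $J\subset I$ means inclusion of sets together with
$\rk J\ge\rk I$, and $J\subsetneq I$ means that moreover $\rk J>\rk I$.

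\subsubsection{Matrix weights and their characteristics}
A \emph{weight} is a function on $\cX$, integrable on each atom, whose values
are positive semidefinite $d\times d$ matrices. We write
$\|f\|_{L^2(W)}=\|W^{1/2}f\|_{L^2}$. For weights $U$, $V$ put
\[
[U,V]_{\bA_2}:=\sup_{I\in\cD}\bigl|\la U\ra_I^{1/2}\la V\ra_I^{1/2}\bigr|^2,
\qquad [W]_{\bA_2}:=[W^{-1},W]_{\bA_2}.
\]
For a scalar function $u\ge0$ and $x\in I$ let
$M_Iu(x):=\sup\{\la u\ra_R: R\in\cD,\ x\in R\subset I\}$. The characteristic
$[U]_{\bA_\infty}$ is the least constant $a$ such that
\begin{equation}\label{e:Ainf}
\int_I M_Iu\le a\int_I u
\end{equation}
for all $I\in\cD$ and all the functions $u=(Ue,e)$, $e\in\F^d$.

\subsubsection{Square functions}
For a function $g\colon\cX\to\F^d$ integrable on atoms, let
\[
S^Vg(x):=\biggl(\sum_{I\in\cD}\bigl|V(x)^{1/2}\Delta_Ig(x)\bigr|^2\biggr)^{1/2}.
\]
Since $\Delta_{\hat R}\,g$ is constant on $R$,
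\begin{equation}\label{e:delta}
\|S^Vg\|_{L^2}^2=\sum_{R\in\cD}\delta(R),\qquad
\delta(R):=\bigl|\la V\ra_R^{1/2}\bigl(\la g\ra_R-\la g\ra_{\hat R}\bigr)\bigr|^2|R|.
\end{equation}

\subsection{Main results}

The following is the main theorem of \cite{T}, where the dependence on $d$ is
left unspecified.

\begin{thm}\label{t:main}
Let $U$, $V$ be weights with $[U,V]_{\bA_2}<\infty$ and
$[U]_{\bA_\infty}<\infty$. Then for all $f\in L^2(\cX;\F^d)$
\[
\|S^V(U^{1/2}f)\|_{L^2}\le
23\,d\,[U,V]_{\bA_2}^{1/2}[U]_{\bA_\infty}^{1/2}\|f\|_{L^2}.
\]
\end{thm}

Taking $U=W^{-1}$, $V=W$ and replacing $f$ by $W^{1/2}f$ gives the one weight
estimate.

\begin{cor}
If $[W]_{\bA_2}<\infty$, then for all $f\in L^2(W)$
\[
\|S^Wf\|_{L^2}\le
23\,d\,[W]_{\bA_2}^{1/2}[W^{-1}]_{\bA_\infty}^{1/2}\|f\|_{L^2(W)}.
\]
\end{cor}

We will estimate truncations of the sum \eqref{e:delta}. Fix $N\in\Z$, and for
an atom $I$ with $\rk I\le N$ put
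\[
\Sigma(I):=2\bigl|\la V\ra_I^{1/2}\la g\ra_I\bigr|^2|I|
+\sum_{R\subsetneq I,\ \rk R\le N}\delta(R).
\]
The first term is there to absorb the jump of $g$ at a stopping atom. The next
lemma involves neither $U$ nor any condition on the weight $V$.

\begin{lm}\label{l:stop}
Let $\rk I\le N$ and $\lambda:=\bigl\la|\la V\ra_I^{1/2}g|\bigr\ra_I$. There is
a family $\cF$ of disjoint atoms $J\subsetneq I$, $\rk J\le N$, such that
\[
\sum_{J\in\cF}|J|\le\frac{|I|}2
\qquad\text{and}\qquad
\Sigma(I)\le 66\,d\,\lambda^2|I|+\sum_{J\in\cF}\Sigma(J).
\]
\end{lm}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t:main} from Lemma \ref{l:stop}}

Put $g=U^{1/2}f$, $Q=[U,V]_{\bA_2}$ and $a=[U]_{\bA_\infty}$. The function $g$
is integrable on atoms, because $|g|\le(\tr U)^{1/2}|f|$. We may assume that
$U$ is not zero a.e., so that $a\ge1$.

For a constant $d\times d$ matrix $A$ define
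\[
u_A:=\tr(AUA^*),\qquad
w_A(I):=\int_I\bigl(u_A+a^{-1}M_Iu_A\bigr).
\]
The function $u_A$ is the squared Hilbert--Schmidt norm of $AU^{1/2}$. It is
also a sum of $d$ functions of the form $(Ue,e)$, so it satisfies
\eqref{e:Ainf}, by the subadditivity of $M_I$. Therefore
\begin{equation}\label{e:w}
|Ag|\le u_A^{1/2}|f|,\qquad \int_Iu_A\le w_A(I)\le2\int_Iu_A.
\end{equation}
Let $\gamma(I)\ge0$ be the least constant such that
\begin{equation}\label{e:gamma}
\Bigl(\int_I|Ag|\Bigr)^2\le\gamma(I)\,w_A(I)\qquad\text{for all matrices }A.
\end{equation}
By \eqref{e:w} and Cauchy--Schwarz, $\gamma(I)\le\int_I|f|^2$.

\begin{lm}\label{l:gain}
Let $\cF$ be a family of disjoint atoms $J\subset I$ with
$\sum_{J\in\cF}|J|\le|I|/2$, and let $E=I\setminus\bigcup_{J\in\cF}J$. Then
\[
\Bigl(1+\frac1{4a}\Bigr)\gamma(I)\le X:=\int_E|f|^2+\sum_{J\in\cF}\gamma(J).
\]
\end{lm}

\begin{proof}
Fix $A$. We have $M_Iu_A\ge M_Ju_A$ on each $J\in\cF$, and
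$M_Iu_A\ge\la u_A\ra_I$ on $E$. Since $|E|\ge|I|/2$, it follows from
\eqref{e:w} that
\[
w_A(I)-\int_Eu_A-\sum_{J\in\cF}w_A(J)\ge\frac{\la u_A\ra_I|E|}{a}
\ge\frac{w_A(I)}{4a}.
\]
Hence, by \eqref{e:w}, \eqref{e:gamma} and Cauchy--Schwarz,
\begin{align*}
\Bigl(\int_I|Ag|\Bigr)^2
&\le\biggl(\int_E|f|\,u_A^{1/2}+\sum_{J\in\cF}\gamma(J)^{1/2}w_A(J)^{1/2}\biggr)^2\\
&\le X\biggl(\int_Eu_A+\sum_{J\in\cF}w_A(J)\biggr)
\le X\Bigl(1-\frac1{4a}\Bigr)w_A(I).
\end{align*}
As $A$ is arbitrary, $\gamma(I)\le(1-\frac1{4a})X$. Now multiply by
$1+\frac1{4a}$.
\end{proof}

Let $K=528\,d^2Qa$. We prove by downward induction on $\rk I\le N$ that
\begin{equation}\label{e:ind}
\Sigma(I)\le K\Bigl(\int_I|f|^2-\gamma(I)\Bigr).
\end{equation}
Take $\lambda$ and $\cF$ from Lemma \ref{l:stop}. The induction hypothesis
applies to every $J\in\cF$. (If $\rk I=N$, then $\cF$ is empty, so the argument
below also covers the base case.) For $A=\la V\ra_I^{1/2}$ we have
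\[
\la u_A\ra_I=\tr\bigl(\la V\ra_I^{1/2}\la U\ra_I\la V\ra_I^{1/2}\bigr)\le dQ,
\]
so \eqref{e:gamma} and \eqref{e:w} give $\lambda^2|I|\le2dQ\,\gamma(I)$. Thus
$66\,d\lambda^2|I|\le K\gamma(I)/(4a)$. By Lemma \ref{l:stop} and then Lemma
\ref{l:gain},
\begin{align*}
\frac{\Sigma(I)}K
&\le\frac{\gamma(I)}{4a}+\sum_{J\in\cF}\Bigl(\int_J|f|^2-\gamma(J)\Bigr)\\
&=\frac{\gamma(I)}{4a}+\int_I|f|^2-X
\le\int_I|f|^2-\gamma(I),
\end{align*}
which is \eqref{e:ind}.

Summing \eqref{e:ind} over $I\in\cD_m$, $m<N$, we get
$\sum_{m<\rk R\le N}\delta(R)\le K\|f\|_{L^2}^2$. Let $m\to-\infty$ and
$N\to\infty$. In view of \eqref{e:delta} and $528<23^2$, the theorem follows.
\hfill\qed

\subsection{Proof of the stopping lemma (Lemma \ref{l:stop})}

All atoms in this proof are contained in $I$ and have generation at most $N$.
Let $B$ be the matrix that inverts $\la V\ra_I^{1/2}$ on its range and vanishes
on its kernel, and put
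\[
\vf:=\la V\ra_I^{1/2}g,\qquad v:=\tr(BVB).
\]
Then $\la|\vf|\ra_I=\lambda$ and $\la v\ra_I\le d$. For any atom $R$ the matrix
$\la V\ra_R$ vanishes on the kernel of $\la V\ra_I$, because
$|R|\la V\ra_R\le|I|\la V\ra_I$. A positive semidefinite matrix has norm at
most its trace, so
\begin{equation}\label{e:V}
\la V\ra_R=\la V\ra_I^{1/2}\bigl(B\la V\ra_RB\bigr)\la V\ra_I^{1/2}
\le\la v\ra_R\la V\ra_I.
\end{equation}

Let $\cF$ consist of the maximal atoms $J$ for which
\[
\la v\ra_J>4d\qquad\text{or}\qquad|\la\vf\ra_J|>4\lambda.
\]
They are disjoint, and $I\notin\cF$. By Chebyshev's inequality, those
satisfying any one of the two conditions have total measure at most $|I|/4$.
Hence $\sum_{J\in\cF}|J|\le|I|/2$. Call an atom \emph{good} if it is not
contained in any $J\in\cF$. A good atom satisfies neither condition. If
$R\ne I$ is good or belongs to $\cF$, then $\hat R$ is good.

\smallskip\noindent\emph{Good atoms.} We claim that
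\begin{equation}\label{e:Burk}
\sum_{R\ne I\text{ good}}\bigl|\la\vf\ra_R-\la\vf\ra_{\hat R}\bigr|^2|R|
\le8\lambda^2|I|.
\end{equation}
Regard $\F^d$ as a real Euclidean space. Let $\Phi(y)=|y|^2$ for
$|y|\le4\lambda$, and $\Phi(y)=8\lambda|y|-16\lambda^2$ otherwise. This
function is convex and $C^1$, and $0\le\Phi(y)\le8\lambda|y|$. The expression
\[
\Phi(y)-\Phi(z)-\nabla\Phi(z)\cdot(y-z)
\]
is therefore non-negative, and it equals $|y-z|^2$ when $|y|,|z|\le4\lambda$.
Put $y=\la\vf\ra_R$ and $z=\la\vf\ra_{\hat R}$, multiply by $|R|$, and sum over
\emph{all} $R\subsetneq I$. The gradient terms cancel over the children of each
atom, and the other terms telescope. (The sums converge absolutely, since
$\nabla\Phi$ is bounded and $\vf$ is integrable on $I$.) So the left side of
\eqref{e:Burk} is at most
\[
\sum_{\rk R=N}\Phi(\la\vf\ra_R)|R|-\Phi(\la\vf\ra_I)|I|
\le8\lambda\int_I|\vf|=8\lambda^2|I|,
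\]
as claimed. Since $\la v\ra_R\le4d$ for good $R$, \eqref{e:V} and
\eqref{e:Burk} give
\begin{equation}\label{e:good}
\sum_{R\ne I\text{ good}}\delta(R)\le32\,d\,\lambda^2|I|.
\end{equation}

\smallskip\noindent\emph{Stopping atoms.} If $J\in\cF$, then
$|\la\vf\ra_{\hat J}|\le4\lambda$, so by \eqref{e:V}
\[
\delta(J)\le2\bigl|\la V\ra_J^{1/2}\la g\ra_J\bigr|^2|J|
+2\la v\ra_J|\la\vf\ra_{\hat J}|^2|J|
\le2\bigl|\la V\ra_J^{1/2}\la g\ra_J\bigr|^2|J|+32\lambda^2\int_Jv.
\]
The first term on the right is the first term of $\Sigma(J)$. Adding the terms
$\delta(R)$ with $R\subsetneq J$, and using $\int_Iv\le d|I|$, we obtain
\begin{equation}\label{e:bad}
\sum_{J\in\cF}\sum_{R\subset J}\delta(R)
\le\sum_{J\in\cF}\Sigma(J)+32\,d\,\lambda^2|I|.
\end{equation}

Finally, the first term of $\Sigma(I)$ is
$2|\la\vf\ra_I|^2|I|\le2\lambda^2|I|$. Adding this to \eqref{e:good} and
\eqref{e:bad} proves the lemma. \hfill\qed

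\begin{rem*}
Lemma \ref{l:gain} also gives the sparse estimate on which the proofs in
\cite{HPV,T} rest. Let $\cS$ be a finite family of atoms such that, for each
$I\in\cS$, the members of $\cS$ strictly inside $I$ cover at most half of $I$.
Apply the lemma to each $I\in\cS$, with $\cF$ the maximal such members, and
sum. The sets $E$ are disjoint, and each atom occurs at most once as a $J$, so
\[
\sum_{I\in\cS}\gamma(I)\le4a\|f\|_{L^2}^2,
\]
with no dependence on $d$. If the averages of $U$ are invertible, the choice
$A=\la U\ra_I^{-1/2}$ in \eqref{e:gamma} yields
\[
\sum_{I\in\cS}\bigl\la|\la U\ra_I^{-1/2}U^{1/2}f|\bigr\ra_I^2|I|
\le8\,d\,[U]_{\bA_\infty}\|f\|_{L^2}^2.
\]
\end{rem*}

\end{document}
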